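# Unipotent elements with few non-trivial Jordan blocks in irreducible representations of simple algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Testerman and Zalesski determined the irreducible representations of exceptional algebraic groups in which a unipotent element has a single non-trivial Jordan block. We extend the classification, in all characteristics, to at most 5, 5, 6, 8, 16 blocks in types $G_2,F_4,E_6,E_7,E_8$. For every root system of rank at least two, we also show that the largest dimension of an irreducible module with at most $k$ non-trivial blocks, over all characteristics, has exact order of growth $k^{(h^\vee-1)/(h^\vee-2)}$.

## 1. Introduction

Let $G$ be a simply connected simple algebraic group over an algebraically closed field $F$ of characteristic $p\ge0$. It has root system $\Phi$, rank $n$, Weyl group $W$, Coxeter number $h$ and dual Coxeter number $h^\vee$. We use Bourbaki's numbering. Modules are rational and finite-dimensional, and $L(\lambda)$ is the irreducible module of highest weight $\lambda$. For unipotent $u$, let $b(u,V)$ be the number of Jordan blocks of $u$ on $V$ of size greater than 1.

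### Previous results

Let $u\neq1$ and let $V$ be non-trivial and irreducible. For exceptional $G$, Testerman and Zalesski [TZ] proved that $b(u,V)=1$ if and only if $G=G_2$, $u$ is regular and $\dim V\le7$. Suprunenko [Su] solved the one-block problem for classical groups, and Craven [Cr1] treated it for finite groups close to simple. Grazian, Lynd, Parker, Semeraro and van Beek [GLPSB] recently studied modules with few blocks for finite groups of Lie rank one, and solved the two-block problem for $SL_3(p^a)$.

I know of no classification beyond one block for the exceptional algebraic groups. Generation arguments, as in [TZ, Lemma 4.5], bound $\dim V$ in terms of $b(u,V)$, but the bounds grow with $p$.

### New results

A *twist* of a representation is its composite with a power of the Frobenius map, or of the special isogeny when $(G,p)=(G_2,3)$ or $(F_4,2)$. These maps permute the unipotent classes and fix the regular class.

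Call $L(\omega_i)$ *basic* if $i\in\{1,2\}$, $\{1,4\}$, $\{1,2,6\}$, $\{1,7\}$, $\{8\}$ in types $G_2,F_4,E_6,E_7,E_8$ respectively. These are the non-trivial composition factors of the minimal and adjoint modules. The Jordan forms of all unipotent classes on them are known from [La] and [Cr2, Lemmas 6.1–6.3].

**Theorem A.** *Let $k(G)=5,5,6,8,16$ for $G=G_2,F_4,E_6,E_7,E_8$ respectively. Let $u\ne1$ be unipotent, and let $V$ be a non-trivial irreducible module that is not a twist of a basic module. Then $b(u,V)\le k(G)$ if and only if $G=G_2$, $u$ is regular, and $V$ is a twist of one of the following:*

1. *$L(2\omega_1)$ with $p\neq2$. Here $b(u,V)=3$ if $p\ne7$, and $b(u,V)=4$ if $p=7$.*
2. *$L(\omega_1+2\omega_2)$ with $p=5$. Here $\dim V=97$ and $b(u,V)=5$.*

Together with the tables just cited, this determines all pairs with $b(u,V)\le k(G)$. For example, reading off the two-block cases gives the following.

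**Corollary B.** *Let $G$ be exceptional, $u\neq 1$ unipotent and $V$ non-trivial irreducible. Then $b(u,V)\le2$ if and only if, up to twisting the pair $(u,V)$, one of the following holds:*

- *$G=G_2$, $V=L(\omega_1)$, and $u$ is in class $A_1$, $G_2(a_1)$ or $G_2$;*
- *$G=G_2$, $p\ne3$, $V=L(\omega_2)$, and $u$ is regular;*
- *$G=F_4$, $V=L(\omega_4)$, and $u$ is regular;*
- *$G=E_6$, $p\neq3$, $V=L(\omega_1)$ or $L(\omega_6)$, and $u$ is regular.*

The next theorem covers all types and any number of blocks.

**Theorem C.** *Let $n\ge2$ and put $s=h^\vee-1$.*

*(a) In every characteristic, every unipotent $u\ne1$ and non-trivial irreducible $V$ satisfy*
$$b(u,V)\ \ge\ h^{-5}(\dim V)^{1-1/s}.$$

*(b) The exponent is optimal for every $\Phi$. There are $c,C>0$, depending only on $\Phi$, such that for every large prime $p$ there is an irreducible module of dimension at least $cp^s$ on which a regular unipotent element has at most $Cp^{s-1}$ Jordan blocks.*

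With Bertrand's postulate, this shows that the largest $\dim V$ for which $b(u,V)\le k$, over all $p$ and all $u\neq1$, has exact order $k^{s/(s-1)}$. For $G_2,F_4,E_6,E_7,E_8$ the exponents are $\frac32,\frac87,\frac{11}{10},\frac{17}{16},\frac{29}{28}$.

We also obtain a general inequality. The case $b(u,V)=1$ is [TZ, Theorem 3.11], proved there for $p=0$ and, with one class excepted, for $u$ of order $p$.

**Theorem D.** *For every simple $G$, every unipotent $u\ne1$, every module $V$ and every weight $\mu\neq0$, we have $\dim V_\mu\le b(u,V)$.*

I do not claim that the constant $h^{-5}$ is optimal, nor the values $k(G)$ for $G\ne G_2$. For $G_2$ and odd $p$, the infinitely many modules $L(\omega_1)\otimes L(p^i\omega_1)$ have $b=6$ for regular $u$.

### Quoted results

We use standard representation theory from [Ja1, St]. If $p=0$, every dominant weight counts as restricted.

*Premet's theorem* [Pr] says the following for exceptional $G$. If $\lambda$ is restricted, then $L(\lambda)$ has the same set of weights as in characteristic 0, provided $p\ne2$ for $F_4$ and $p\ne2,3$ for $G_2$.

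For Theorem A we also use some entries of the tables of Lübeck [Lü] and Lawther [La]. Each is stated where it is used. Theorems C and D use neither set of tables.

## 2. Jordan blocks and weights

Write $J_d$ for a block of size $d$, and $r(x,M)$ for the rank of $x-1$ on $M$.

**Lemma 2.1.** *Let $x=1+N$ be a unipotent operator on $M$.*

*(a) Neither $b$ nor the total number of blocks increases on passing to a subquotient. The rank $r(x,M)$ is at least the sum of the ranks on the factors of any $x$-stable filtration.*

*(b) If all blocks have size at most $d$, then $r(x,M)\le(d-1)\,b(x,M)$.*

*(c) If $q$ is a power of $p>0$, then $b(x^q,M)\le q\,b(x,M)$.*

*(d) Suppose $M$ is $\mathbb Z$-graded and $N$ is a sum of homogeneous maps of positive degree. Then $\dim\ker N^k$ is at least the total dimension of any $k$ consecutive graded pieces. Also $r(x,M)$ is at least the rank of the lowest homogeneous component of $N$.*

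*Proof.* The number of blocks is $\dim\ker N=\dim\operatorname{coker}N$, and $b(x,M)$ is the number of blocks on $NM$. This gives the first part of (a). The second part and (b) are clear. For (c), $x^q-1=N^q$ has kernel of dimension at most $q$ on one block. For (d), use $N^kM_{\ge j}\subseteq M_{\ge j+k}$ for the first claim, and pass to leading terms for the second. ∎

The product $J_l\otimes J_m\cong\operatorname{Hom}(J_l,J_m)$ has $\min(l,m)$ blocks. The number of trivial ones is the rank of the pairing $\operatorname{tr}(fg)$ on module maps $f:J_l\to J_m$ and $g:J_m\to J_l$. This is 1 if $l=m$ and $m\ne0$ in $F$, and 0 otherwise.

**Lemma 2.2.** *Let $x$ act unipotently and non-trivially on $A$ and $B$. Then $b(x,A\otimes B)\ge\min(\dim A,\dim B)$, unless $A\cong B\cong J_d$ with $d\neq0$ in $F$. In that case $b=d-1$.*

*Proof.* Let $d\geq2$ be the largest block size in $A\oplus B$. Let it occur $k_A$ times in $A$ and $k_B$ times in $B$, with $k_A\ge k_B$. Then $b\ge k_A(\dim B-k_B)$. This is at least $\dim B$ if $k_B=0$ or $k_A\ge2$. Otherwise $A=J_d\oplus A'$ and $B=J_d\oplus B'$, where $A'$ and $B'$ have only smaller blocks. Then $b\ge b(x,J_d\otimes J_d)+\dim A'+\dim B'$, which gives the claim. ∎

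**Lemma 2.3.** *Let $M=\bigoplus M_j$ be the weight decomposition of an $SL_2$-module, and let $x=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.*

*(a) $r(x,M)\ge\sum_{j>0}\dim M_j$.*

*(b) For $j>0$ we have $b(x,M)\ge\dim M_j$. If $p>0$, then $b(x,M)\ge\sum_{i\ge0}\dim M_{j+2i(p-1)}$.*

*(c) $b(x,M)\ge\dim M_1+\dim M_2$.*

*Proof.* (a) We have $x=ywy$ with $y=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. If $v\in M_{<0}$ is fixed by $x$, then $wyv=y^{-1}v\in M_{>0}\cap M_{<0}=0$. So $N=x-1$ is injective on $M_{<0}$.

(b) This is clear for $p=0$, so let $p>0$. The matrix $x(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ acts as $\sum_k t^ke^{(k)}$, where $e^{(k)}$ raises weights by $2k$. Put
$$E=-\sum_{t\in\mathbb F_p^\times}t^{-1}(x(t)-1)=\sum_{k\ge1,\ (p-1)\mid(k-1)}e^{(k)}.$$
Since $x(t)=(1+N)^t$, the operator $E$ is $N$ times a unit of $F[N]$. Hence $E$ has the same Jordan type and kernel as $N$, and $E^p=0$. Moreover $E$ is homogeneous of degree 2 for the grading by weights modulo $2(p-1)$.

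Let $Y=\bigoplus_{i\ge0}M_{-j-2i(p-1)}$ and $Z=F[E]Y$. The spaces $EY,\dots,E^{p-1}Y$ lie in distinct degrees, so $EZ/E^2Z\cong EY$. By the proof of (a), $E$ is injective on $Y$. Hence $b(x,M)\ge b(x,Z)=\dim Y$.

(c) Apply (b) to the odd-weight and even-weight summands of $M$. ∎

To transfer this to $G$ we project to Levi subgroups, as is done in [TZ]. Fix a Borel subgroup $B=TU$. For a simple root $\alpha$, let $\pi_\alpha:U\to U_\alpha$ be the projection, with kernel $Q_\alpha$. Call $\alpha$ *visible* for $u$ if some conjugate $v\in U$ of $u$ has $\pi_\alpha(v)\neq1$.

**Lemma 2.4.** *Let $u\ne1$ be unipotent. Some simple root is visible. In types $E_n$ all simple roots are visible. In type $F_4$ with $p\ne2$, the root $\alpha_2$ is visible.*

*Proof.* If no simple root is visible, then $u^G\cap U$ lies in every $Q_\alpha$. It is then stable under representatives of all simple reflections. So it lies in $U\cap U^-=1$, a contradiction.

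Now let $\beta$ be visible and adjacent to $\alpha$. Some conjugate of $u$ in $U$ projects non-trivially to the Levi subgroup with simple roots $\alpha,\beta$, and we may conjugate further by this Levi subgroup. In type $A_2$ the non-trivial unipotent classes are represented by $x_\alpha(1)$ and $x_\alpha(1)x_\beta(1)$. In type $B_2$, with $\alpha$ long and $p\ne2$, they are represented by these two elements and $x_\alpha(1)x_{\alpha+2\beta}(1)$. In both cases $\alpha$ is visible. The remaining claims follow by moving along the Dynkin diagram. ∎

For a simple root $\alpha$, let $\bar\mu$ be the image of a weight $\mu$ modulo $\mathbb Z\alpha$. Write $\bar\mu\ge\bar\nu$ if $\bar\mu-\bar\nu$ is a sum of images of simple roots.

**Proposition 2.5.** *Let $\alpha$ be visible for $u$, and let $V$ be any module.*

*(a) $r(u,V)\ge\sum_{\langle\mu,\alpha^\vee\rangle>0}\dim V_\mu$.*

*(b) If $\langle\mu_i,\alpha^\vee\rangle>0$ for all $i$ and the $\bar\mu_i$ are pairwise incomparable, then $b(u,V)\ge\sum_i\dim V_{\mu_i}$.*

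*Proof.* We may assume $u\in x_\alpha(1)Q_\alpha$. The group $Q_\alpha$ changes a vector of weight $\mu$ only by terms of weights $\nu$ with $\bar\nu>\bar\mu$. So $V$ has a $u$-stable filtration such that $u$ acts on the associated graded space as $x_\alpha(1)$ acts on $V$. Lemma 2.3(a) gives (a).

For (b), let $M$ be the sum of the $V_\nu$ with $\bar\nu\ge\bar\mu_i$ for some $i$. Define $M'$ in the same way with strict inequality. Both are $u$-stable, and incomparability gives
$$M/M'\cong\bigoplus_i\Big(\bigoplus_{k\in\mathbb Z}V_{\mu_i+k\alpha}\Big),$$
with $u$ acting as $x_\alpha(1)$. Apply Lemma 2.3(b) to each summand. ∎

**Proof of Theorem D.** Choose a visible $\alpha$. Some $W$-conjugate of $\mu$ pairs positively with $\alpha^\vee$. Apply Proposition 2.5(b) to that single weight. ∎

**Corollary 2.6.** *If $u\ne1$ and $V$ is non-trivial irreducible, then*
$$r(u,V)\ge\varepsilon(\dim V-\dim V_0)\ge\tfrac23\varepsilon\dim V$$
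*with $\varepsilon=1/(2n)$. For $F_4$ one may take $\varepsilon=1/4$, and for $G_2$ one may take $\varepsilon=1/3$.*

*Proof.* The sum in Proposition 2.5(a) is unchanged when $\alpha$ is replaced by a $W$-conjugate. Choose a basis $\beta_1,\dots,\beta_n$ in $W\alpha$. Every non-zero weight pairs positively with one of the $\pm\beta_i$, which gives $\varepsilon=1/(2n)$.

For $F_4$ and $G_2$, the orbit $W\alpha$ is a root system of type $D_4$ or $A_2$. A non-zero vector pairs positively with at least 6 of its 24 roots, or 2 of its 6 roots. Averaging over $W\alpha$ gives the better constants.

Finally, $V_0$ is spanned by the images of the spaces $V_{k\alpha_i}$, $k>0$, under the divided powers $f_{\alpha_i}^{(k)}$. So $\dim V_0\le\frac12(\dim V-\dim V_0)$. ∎

## 3. Proof of Theorem C

Let $e_\beta,f_\beta$ ($\beta>0$) be Chevalley root vectors of $\mathfrak g=\operatorname{Lie}G$. The next lemma is a finite-dimensional version of the classical bound on Gelfand–Kirillov dimension coming from the minimal nilpotent orbit (compare [Jo]).

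**Lemma 3.1.** *Let $n\geq 2$, let $\lambda$ be restricted, and let $a$ be its largest coefficient on the fundamental weights. Then $\dim L(\lambda)\ge(1+a/s)^s$.*

*Proof.* The case $a=0$ is trivial. If $a=1$ the right side is less than 3, and if $(G,p)=(G_2,3)$ it is less than 5, so these cases are clear. We may therefore assume $p\ne2$ and $(G,p)\ne(G_2,3)$. Then the structure constants $N_{\beta,\gamma}$ are non-zero in $F$ whenever $\beta+\gamma$ is a root.

Choose a simple root $\alpha$ with $\langle\lambda,\alpha^\vee\rangle=a$. Let $v$ be a highest weight vector, and let $P_k=\mathcal U_{\le k}(\mathfrak g)v$ be the Poincaré–Birkhoff–Witt (PBW) filtration. The natural surjection $S^k(\mathfrak g/\mathfrak b)\to P_k/P_{k-1}$ has a $B$-stable kernel $I_k$.

View $S^k(\mathfrak g/\mathfrak b)$ as functions on $(\mathfrak g/\mathfrak b)^*$. Let $\xi$ be the point where $f_\alpha=1$ and all other $f_\beta$ vanish. For $k\le a$ we have $f_\alpha^kv\ne0$, while $P_{k-1}$ has no weight $\lambda-k\alpha$. So $f_\alpha^k\notin I_k$.

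Now $f_\alpha^k$ is the only monomial of weight $-k\alpha$, and the only monomial of degree $k$ not vanishing at $\xi$. As $I_k$ is $T$-stable, it vanishes at $\xi$. It therefore vanishes on the orbit $B\xi$.

Let $D=\dim B\xi$. Some $D$ of the coordinates $f_\beta$ are algebraically independent on $B\xi$. Their monomials of degree $k\leq a$ are linearly independent modulo $I_k$, so
$$\dim L(\lambda)\ge\sum_{k=0}^a\binom{k+D-1}{k}=\binom{a+D}{D}.$$
Since $\binom{a+s}{s}\ge(1+a/s)^s$, it remains to show that $D\ge s$.

The tangent space of $B\xi$ at $\xi$ contains $\xi$. It also contains the non-zero vectors $e_\gamma\xi$ for $\gamma>0$ with $\alpha+\gamma\in\Phi$. All these vectors have distinct weights, so we need $h^\vee-2$ such roots $\gamma$.

If $\alpha$ is long, exactly $2h^\vee-4$ roots satisfy $\langle\gamma,\alpha^\vee\rangle=-1$. The map $\gamma\mapsto-\alpha-\gamma$ shows that half of them are positive.

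If $\alpha$ is short, the same argument in the dual root system gives $h^\vee(\Phi^\vee)-2$ positive roots with $(\gamma,\alpha)<0$. This suffices except in type $B_n$. There $\alpha=\epsilon_n$ and $h^\vee-2=2n-3$, and we use the $2n-2$ roots $\epsilon_i$ and $\epsilon_i-\epsilon_n$ with $i<n$. ∎

**Proof of (a).** Let $\kappa=\langle\rho,2\rho^\vee\rangle$ be the sum of the heights of the $nh/2$ positive roots. The number of roots of height $j$ is non-increasing for $1\le j\le h-1$, so $\kappa\le nh^2/4$.

By Steinberg's theorem, $V$ is a tensor product of twists of restricted modules $L(\lambda_i)$. Let $a_i$ be the largest coefficient of $\lambda_i$. The heights of the weights of $L(\lambda_i)$ lie in an interval of length at most $\kappa a_i$. So every unipotent element has blocks of size at most $1+\kappa a_i$ on $L(\lambda_i)$. The largest block of $u$ on $V$ therefore has size $d\le1+\kappa\sum a_i$.

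By Lemma 3.1,
$$(\dim V)^{1/s}\ge\prod_i(1+a_i/s)>\frac1s\sum_i a_i .$$
Lemma 2.1(b) and Corollary 2.6 now give
$$b(u,V)\ge\frac{\dim V}{3n(d-1)}\ge\frac{(\dim V)^{1-1/s}}{3n\kappa s}.$$
Since $n,s<h$, we have $3n\kappa s\le h^5$. ∎

**Proof of (b).** We start with an infinite-dimensional simple highest weight module $\mathcal L$ for $\mathfrak g_{\mathbb Q}$, with rational highest weight $\lambda_0$ and Gelfand–Kirillov dimension at most $s$.

In type $A_n$, take $\lambda_0=-\omega_1$. Then $\mathcal L$ is a quotient of a module induced from a character of a parabolic subalgebra of codimension $n=s$.

In the other types, Joseph [Jo] constructed a primitive ideal $\mathcal J$ with rational infinitesimal character whose associated variety is the closure of the minimal nilpotent orbit. That orbit has dimension $2s$. By Duflo's theorem, $\mathcal J$ is the annihilator of a simple highest weight module. This module has half the Gelfand–Kirillov dimension of $\mathcal U(\mathfrak g_{\mathbb C})/\mathcal J$. For these two facts see [Ja2, Chapters 7 and 10]. Let $\mathcal L$ be its rational form.

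Let $v$ be a highest weight vector of $\mathcal L$. For the PBW filtration, $\operatorname{gr}\mathcal L$ is a graded quotient of $S(\mathfrak n^-_{\mathbb Q})$ of Krull dimension at most $s$. By Noether normalization there are $y_1,\dots,y_s\in\mathfrak n^-_{\mathbb Z}$ and $m\ge1$ such that each PBW monomial $z$ of degree $m$ satisfies a relation
$$zv=\sum_{i=1}^s y_iz_iv+z'v,\qquad z_i,z'\in\mathcal U_{\le m-1}(\mathfrak n^-_{\mathbb Q}).\tag{1}$$

Let $p$ divide no denominator in $\lambda_0$ or in these finitely many relations. Let $\lambda$ be the restricted weight congruent to $\lambda_0$ modulo $p$, and put $V=L(\lambda)$.

Both $V$ and $(\mathcal U(\mathfrak g_{\mathbb Z_{(p)}})v)\otimes F$ are non-zero quotients of the same Verma module for $\mathfrak g$, graded by the root lattice. That Verma module has a unique maximal graded submodule, and $V$ is irreducible for $\mathfrak g$. So $V$ is a quotient of the second module, and the relations (1) hold in $V$.

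Thus $\operatorname{gr}V$ is generated over $F[y_1,\dots,y_s]$ by the monomials of degree less than $m$. Their number $C$ is independent of $p$. Each $f_\beta^p$ acts as zero, so each $y_i^p$ acts as zero on $\operatorname{gr}V$. Therefore
$$\dim V/y_1V\le\dim(\operatorname{gr}V/y_1\operatorname{gr}V)\le Cp^{s-1}.$$

The nilpotent element $y_1$ lies in the closure of the orbit of $e=\sum e_{\alpha_i}$. So $\dim\ker e\le Cp^{s-1}$ on $V$. For the regular element $u=\prod x_{\alpha_i}(1)$, the lowest component of $u-1$ in the height grading is $e$. By Lemma 2.1(d), $u$ has at most $Cp^{s-1}$ blocks.

Finally, since $\mathcal L$ is infinite-dimensional, some coefficient $t/q$ of $\lambda_0$ (with $t\in\mathbb Z$ and $q\geq1$) is not a non-negative integer. The corresponding coefficient $a$ of $\lambda$ makes $qa-t$ a non-zero multiple of $p$. So $a\ge(p-|t|)/q$, and Lemma 3.1 gives $\dim V\ge cp^s$ for large $p$. ∎

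## 4. Proof of Theorem A for $F_4,E_6,E_7,E_8$

Write $b=b(u,V)$. We begin with a reduction valid for all five types.

Suppose $V$ is a tensor product of two non-trivial irreducible modules. Lemma 2.2 gives $b\ge6,24,26,55,247$ in the five types, so $b>k(G)$. For $G_2$, note that dimension 6 occurs only when $p=2$, where the exception in Lemma 2.2 does not apply.

By Steinberg's theorem we may therefore assume that $V=L(\lambda)$ with $\lambda$ restricted, non-zero and not basic.

### Type $F_4$

Let $p=2$. Then $\dim V\ge246$ by [Lü], and $u$ has order at most 16. So $v=u^q$ is an involution for some $q\in\{1,2,4,8\}$. By Lemma 2.1(c) and Corollary 2.6,
$$8b\ge b(v,V)=r(v,V)\ge 246/6=41.$$
Hence $b\ge6$.

Let $p\ne2$. We apply Proposition 2.5(b) with $\alpha=\alpha_2$. Each weight in the following table pairs positively with $\alpha_2^\vee$. We record $\bar\mu$ by its coefficients on $\alpha_1,\alpha_3,\alpha_4$. The dominant conjugate is identified by its length.

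| | $\mu$ | $\bar\mu$ | dominant conjugate |
|---|---|---|---|
| $\mu_1$ | $\alpha_2+\alpha_3$ | $(0,1,0)$ | $\omega_4$ |
| $\mu_2$ | $\alpha_4-\alpha_1$ | $(-1,0,1)$ | $\omega_3$ |
| $\mu_3$ | $\alpha_1+\alpha_2-\alpha_4$ | $(1,0,-1)$ | $\omega_3$ |
| $\mu_4$ | $\alpha_4-\alpha_3$ | $(0,-1,1)$ | $\omega_3$ |
| $\mu_5$ | $\alpha_2+\alpha_3-\alpha_4$ | $(0,1,-1)$ | $\omega_3$ |
| $\mu_6$ | $\alpha_2$ | $(0,0,0)$ | $\omega_1$ |
| $\mu_7$ | $\alpha_2+\alpha_3-\alpha_1$ | $(-1,1,0)$ | $\omega_1+\omega_4$ |

Either $\lambda\ge\omega_1+\omega_4$ in the dominance order, or $\lambda\in\{\omega_3,2\omega_4\}$.

In the first case $\mu_2,\dots,\mu_7$ are weights of $V$ by Premet's theorem. Their images are pairwise incomparable, so $b\geq 6$.

In the second case $\omega_4$ has multiplicity at least 3 in $V$ by [Lü], and $\omega_3$ is a weight. The images of $\mu_1,\dots,\mu_4$ are pairwise incomparable, so $b\ge3+1+1+1=6$.

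### Types $E_n$

Normalize roots to have squared length 2. Take $\alpha=\alpha_4$ and put $\ell(\mu)=(\rho-\omega_4,\mu)$. Then $\ell$ is 0 on $\alpha$ and 1 on the other simple roots.

Distinct weights $\mu$ with $(\mu,\alpha)\in\{1,2\}$ have distinct images $\bar\mu$. If they also have the same value of $\ell$, these images are incomparable. Proposition 2.5(b) gives
$$b\ \ge\ \#\{\mu: V_\mu\ne0,\ (\mu,\alpha)\in\{1,2\},\ \ell(\mu)=t\}\quad\text{for every }t.\tag{2}$$

The weight $\lambda$ dominates one of the following weights $\nu$:
$$E_6:\ \omega_3,\ \omega_5,\ \omega_1+\omega_6;\qquad E_7:\ \omega_2,\ \omega_6;\qquad E_8:\ \omega_1.$$
It suffices to check this for the non-basic fundamental weights and for sums of two basic weights, which is immediate from their root coordinates. By Premet's theorem, every weight whose dominant conjugate is at most $\nu$ occurs in $V$.

*The case $E_6$, $\nu=\omega_3$.* Six weights of $W\omega_1$ have inner product 1 with $\alpha$, and their $\ell$-values are $t=\pm1,\pm2,\pm4$. Call them $\eta_t$. They satisfy $(\eta_t,\eta_t)=\frac43$ and $(\eta_t,\eta_{t'})=\frac13$ for $t\ne t'$. Consider the seven distinct vectors
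$$\eta_t+\eta_{-t}\quad(t=1,2,4),\qquad \alpha+\eta_t-\eta_{2t}-\eta_{-t}\quad(t=\pm1,\pm2).$$
They lie in $\omega_3+\mathbb Z\Phi$ and have squared length $\frac{10}3$, so they lie in $W\omega_3$. They have $\ell=0$ and inner product 2 or 1 with $\alpha$. By (2), $b\ge7$. The case $\nu=\omega_5$ follows by the graph symmetry.

*The remaining cases.* Let $\Omega$ be the set of weights $\mu$ with dominant conjugate at most $\nu$ and $(\mu,\alpha)\in\{1,2\}$. Put $m=|\Omega|$ and $\Sigma=\sum_{\mu\in\Omega}\ell(\mu)^2$.

The numbers $\ell(\mu)$ lie in one coset of $\mathbb Z$, and by (2) each value occurs at most $b$ times. Spread each of them uniformly over the unit interval centred on it. This gives a density bounded by $b$, with mass $m$ and second moment $\Sigma+m/12$. Among densities bounded by $b$ with mass $m$, the second moment is least for the one equal to $b$ on $[-m/(2b),m/(2b)]$. Hence
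$$b^2\ge\frac{m^3}{12\Sigma+m}.\tag{3}$$

The stabilizer of $\alpha$ in $W$, of type $A_5$, $D_6$ or $E_7$, preserves $\Omega$ and acts irreducibly on $\alpha^\perp$. Writing $\mu'$ for the projection of $\mu$ to $\alpha^\perp$, we get
$$\Sigma=\frac{|\rho-\omega_4|^2}{n-1}\sum_{\mu\in\Omega}|\mu'|^2,\qquad |\rho-\omega_4|^2=42,\ \tfrac{231}2,\ 380\quad(n=6,7,8).$$

To count $\Omega$, take each Weyl orbit $O$ in turn. Its elements with $(\mu,\alpha)=2$ are of the form $\alpha$ plus a weight orthogonal to $\alpha$. The number with $(\mu,\alpha)=1$ then follows from $\sum_{\mu\in O}(\mu,\alpha)^2=2|O||\mu|^2/n$. In the table, exponents denote multiplicities.

| $G,\ \nu$ | non-zero orbit sizes | values of $(\mu',\mu')$ | $m$ | $\Sigma$ | bound from (3) |
|---|---|---|---|---|---|
| $E_6,\ \omega_1+\omega_6$ | 72, 270 | $0,\ (\frac32)^{20},\ 2^{30},\ (\frac72)^{60}$ | 111 | 2520 | $b\ge7$ |
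| $E_7,\ \omega_2$ | 56, 576 | $1^{12},\ (\frac32)^{32},\ 3^{160}$ | 204 | 10395 | $b\ge9$ |
| $E_7,\ \omega_6$ | 126, 756 | $0,\ (\frac32)^{32},\ 2^{60},\ (\frac72)^{192}$ | 285 | 16170 | $b\ge11$ |
| $E_8,\ \omega_1$ | 240, 2160 | $0,\ (\frac32)^{56},\ 2^{126},\ (\frac72)^{576}$ | 759 | 127680 | $b\ge17$ |

In every case $b>k(G)$. ∎

## 5. Proof of Theorem A for $G_2$

Again $V=L(\lambda)$ with $\lambda$ restricted and $\lambda\ne0,\omega_1,\omega_2$.

If $p=2$, then $V$ is the Steinberg module of dimension 64, which is projective for $G_2(2)$. The element $u$ is conjugate into $G_2(2)$ and has order at most 8, so $b\ge8$.

Assume from now on that $p\ne2$. If $p=3$, Steinberg's refined tensor product theorem [St, §11] lets us assume $\lambda=2\omega_1$. If $p\neq3$, then either $\lambda=2\omega_1$ or $\lambda\ge\omega_1+\omega_2$.

By [La], the non-trivial unipotent classes have the following Jordan forms on $L(\omega_1)$.

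| $A_1$ | $\tilde A_1$ | $\tilde A_1^{(3)}$ (only for $p=3$) | $G_2(a_1)$ | $G_2$ |
|---|---|---|---|---|
| $2^2,1^3$ | $3,2^2$ | $3,2^2$ | $3^2,1$ | $7$ |

For $p\ne7$ we have $S^2L(\omega_1)=L(2\omega_1)\oplus F$. For $p=7$, the module $L(2\omega_1)$ is a 26-dimensional subquotient of $S^2L(\omega_1)$, and the other two composition factors are trivial.

Let $\theta=3\alpha_1+2\alpha_2$ be the highest root. For $\mu=k_1\alpha_1+k_2\alpha_2$ we have $\langle\mu,\theta^\vee\rangle=k_2$ and $\langle\mu,(2\alpha_1+\alpha_2)^\vee\rangle=k_1$. Let $n_j$ be the total multiplicity in $V$ of the weights with $k_2=j$. Let $V(j)$ be the sum of the weight spaces with $k_1+k_2=j$.

### 5.1. Non-regular elements

The classes $A_1$ and $\tilde A_1$ consist of the long and short root elements. The class $G_2(a_1)$ contains the regular unipotent elements of the long-root subgroup $SL_3$, so it meets the image of an $SL_2$ with cocharacter $2\theta^\vee$.

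By Lemma 2.3, $b\ge n_1$ for the classes $A_1$ and $G_2(a_1)$. For $\tilde A_1$, $b$ is at least the total multiplicity of the weights with $k_1\in\{1,2\}$.

For $\lambda=2\omega_1$ these two numbers are 6 and 8. For $\lambda\ge\omega_1+\omega_2$ they are at least 6 and 7. Indeed, Premet's theorem gives the weights
$$k\alpha_1+\alpha_2\ (-1\le k\le4),\qquad \alpha_1+k\alpha_2\ (-1\le k\le2),\qquad 2\alpha_1+k\alpha_2\ (0\le k\le2).$$

When $p=3$, the classes $\tilde A_1^{(3)}$ and $\tilde A_1$ have the same Jordan form on $S^2L(\omega_1)$, and hence on $L(2\omega_1)$.

So $b\ge6$ for all non-regular $u$. From now on $u$ is regular.

### 5.2. The module $L(2\omega_1)$

The product $J_7\otimes J_7$ has seven blocks. The height-zero parts of $S^2L(\omega_1)$ and $\Lambda^2L(\omega_1)$ have dimensions 4 and 3. By Lemma 2.1(d), $S^2L(\omega_1)$ has exactly four blocks.

If $p\ne7$, the summand $F$ accounts for the only trivial block of $J_7\otimes J_7$, so $b=3$. If $p=7$, then $V$ has dimension 26 and at most four blocks, each of size at most 7, so $b=4$.

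From now on $\lambda\ne2\omega_1$ and $p\ne2,3$. We record two facts.

First, for the Weyl modules of highest weights $\omega_1+\omega_2$, $3\omega_1$, $2\omega_2$, Weyl's character formula gives
$$(\dim V(0),\dim V(1))=(6,6),\ (7,7),\ (7,6).\tag{4}$$

Second, $V$ is generated from its highest weight vector by $f_{\alpha_1}$ and $f_{\alpha_2}$. Hence
$$\dim V(0)\le2\dim V(1),\qquad \dim V_0\le\dim V_{\alpha_1}+\dim V_{\alpha_2}.\tag{5}$$

### 5.3. The case $p=0$ or $p\ge7$

Here $u$ lies in the image of a principal homomorphism $SL_2\to G$, with cocharacter $2\rho^\vee$ [Se, §2]. Suppose $b\le5$. Lemma 2.3(b) gives $\dim V(1)\le5$.

The weight $\lambda-\nu$ is dominant for one of the three weights $\nu$ in (4). Multiplication by a non-zero section of weight zero in $H^0(\lambda-\nu)$ embeds $H^0(\nu)$ in $H^0(\lambda)$ as a $T$-module. By (4), the height-one part of $H^0(\lambda)$ has dimension at least 6. So $V$ is not a Weyl module, and in particular $p>0$.

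If $\lambda\ge2\omega_1+3\omega_2=13\alpha_1+8\alpha_2$, then $V(1)$ contains the six weights $(1-k)\alpha_1+k\alpha_2$ with $-2\le k\le3$. This is a contradiction.

So $\lambda=k_1\alpha_1+k_2\alpha_2$ with $k_1\le12$ or $k_2\le7$. Dominance gives $k_1\le2k_2$, so $k_1\le14$. The largest pairing of $\lambda+\rho$ with a coroot is $k_1+5\le19$. Since the Weyl module is reducible, $p\le17$.

Applying Lemma 2.3(b) to each class of heights modulo $p-1$ gives $\sum_{j>0}\dim V(j)\le5(p-1)$. With (5), this yields $\dim V\le10p$.

By [Lü], for $7\le p\le17$ only two restricted irreducible modules of dimension at most $10p$ are not Weyl modules. Both have $p=7$: they are $L(2\omega_1)$ and the 38-dimensional module $L(\omega_1+\omega_2)$. For the latter,
$$\dim V(j)=4,3,3,3,2,2,1,2,1\qquad(j=0,\dots,8).$$
Its composition factors for the principal $SL_2$ are therefore $L(16)$, $L(14)$, $L(10)$ twice, $L(6)$ and $L(2)$.

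By the linkage principle $L(14)$ is a direct summand, and it contributes a block $J_3$. On the other factors $u$ acts as $J_3\otimes J_3$, $J_4\otimes J_2$ twice, $J_7$ and $J_3$. So $u-1$ has rank at least $6+12+6+2=26$ on the complement of $L(14)$. Blocks have size at most 7, so the complement has at least five non-trivial blocks. Hence $b\ge6$, a contradiction.

### 5.4. The case $p=5$

Here $v=u^5$ has Jordan form $2^2,1^3$ on $L(\omega_1)$, so it is a long root element. Suppose $b\le5$. Lemmas 2.1 and 2.3 give
$$n_1\le b(v,V)\le25,\qquad r(v,V)\le100.$$
Theorem D and (5) give $\dim V_0\le10$. By Corollary 2.6, $\dim V\le310$.

By [Lü], the remaining possibilities are as follows, where $\chi$ denotes a Weyl character.

| $\lambda$ | dimension | character |
|---|---|---|
| $\omega_1+\omega_2,\ 3\omega_1,\ 2\omega_2$ | 64, 77, 77 | $\chi(\lambda)$ |
| $4\omega_1,\ 2\omega_1+\omega_2$ | 182, 189 | $\chi(\lambda)$ |
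| $3\omega_2$ | 196 | $\chi(3\omega_2)-\chi(3\omega_1)$ |
| $\omega_1+2\omega_2$ | 97 | $\chi(\omega_1+2\omega_2)-\chi(2\omega_1+\omega_2)$ |

*Dimensions 182, 189, 196.* The characters give $n_1=32,36,26$ respectively, contradicting $n_1\leq25$.

*Dimensions 64 and 77.* Denoting modules by their dimensions, we have
$$7\otimes14=64\oplus27\oplus7,\qquad 14\otimes14=77\oplus77'\oplus27\oplus14\oplus1.$$
The sums are direct because all the factors are irreducible Weyl modules.

By [La], $u$ acts on $L(\omega_2)$ as $J_{11}\oplus J_3$. So $7\otimes14$ has no trivial block. The module $14\otimes14$ has exactly two trivial blocks, one of which is the trivial summand.

By (4) and Lemma 2.1(d), the module of dimension 64 has at least six blocks, none of them trivial. Each module of dimension 77 has at least seven blocks, at most one of them trivial. So $b\ge6$ in all three cases, a contradiction.

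*Dimension 97.* It remains to prove that $b=5$ for $V=L(\omega_1+2\omega_2)$. The weights conjugate to $\omega_1$, $2\omega_1$ or $\omega_1+\omega_2$ have multiplicity 2, and all other weights have multiplicity 1. Hence
$$\dim V(j)=5\quad(|j|\le4),\qquad (n_0,\dots,n_5)=(13,12,13,10,5,2).$$

The composition factors of $V$ for the root subgroup $SL_2$ of $\theta$ are therefore
$$L(5)^2,\quad L(4)^5,\quad L(3)^{10},\quad L(2)^8,\quad L(1)^2.$$
It follows that the maps induced by $e_\theta$ between the $\theta^\vee$-weight spaces of weights in $[-4,4]$ have total rank at least $20+30+16+2=68$.

The element $f_\theta$ does not kill the highest weight vector, because $f_\theta$ and $\operatorname{Lie}U$ generate $\mathfrak g$. The $\theta^\vee$-weight space of weight 5 is a 2-dimensional irreducible module for $\langle U_{\pm\alpha_1}\rangle$, which commutes with $f_\theta$. So $f_\theta$ is injective on that space.

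By Weyl symmetry, $e_\theta$ has rank 2 from weight $-5$ to weight $-3$. By self-duality it also has rank 2 from weight 3 to weight 5. Thus $e_\theta$ has rank at least 72 on $V$, and Lemma 2.1(d) gives
$$\dim\ker(u-1)^5=\dim\ker(v-1)\le25.$$
Applied to the height grading, the same lemma gives $\dim\ker(u-1)^9\ge45$.

Let $c_i$ be the number of blocks of $u$ of size at least $i$. The sequence $(c_i)$ is non-increasing, and
$$c_1+\dots+c_5\le25,\qquad c_1+\dots+c_9\ge45.$$
Hence $4c_5\ge c_6+\dots+c_9\ge20$, which forces $c_1=\dots=c_5=5$. Therefore $b=c_2=5$. This completes the proof of Theorem A. ∎

## References

[Cr1] D. A. Craven, *Groups with a $p$-element acting with a single non-trivial Jordan block on a simple module in characteristic $p$*, J. Group Theory 21 (2018).

[Cr2] D. A. Craven, *Maximal $\mathrm{PSL}_2$ subgroups of exceptional groups of Lie type*, Mem. Amer. Math. Soc. 276 (2022); arXiv:1610.07469.

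[GLPSB] V. Grazian, J. Lynd, C. Parker, J. Semeraro, M. van Beek, *Modules with few Jordan blocks for rank 1 groups of Lie type and related groups*, arXiv:2608.19791.

[Ja1] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[Ja2] J. C. Jantzen, *Einhüllende Algebren halbeinfacher Lie-Algebren*, Springer, 1983.

[Jo] A. Joseph, *The minimal orbit in a simple Lie algebra and its associated maximal ideal*, Ann. Sci. École Norm. Sup. (4) 9 (1976), 1–29.

[La] R. Lawther, *Jordan block sizes of unipotent elements in exceptional algebraic groups*, Comm. Algebra 23 (1995), 4125–4156; correction, ibid. 26 (1998).

[Lü] F. Lübeck, *Small degree representations of finite Chevalley groups in defining characteristic*, LMS J. Comput. Math. 4 (2001), 135–169, with the accompanying weight multiplicity tables at www.math.rwth-aachen.de/~Frank.Luebeck/chev/WMSmall.

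[Pr] A. A. Premet, *Weights of infinitesimally irreducible representations of Chevalley groups over a field of prime characteristic*, Math. USSR-Sb. 61 (1988), 167–183.

[Se] J.-P. Serre, *Exemples de plongements des groupes $\mathrm{PSL}_2(\mathbb F_p)$ dans des groupes de Lie simples*, Invent. Math. 124 (1996), 525–562.

[St] R. Steinberg, *Representations of algebraic groups*, Nagoya Math. J. 22 (1963), 33–56.

[Su] I. D. Suprunenko, *Unipotent elements of nonprime order in representations of the classical algebraic groups: two big Jordan blocks*, Zap. Nauchn. Sem. POMI 414 (2013), 193–241.

[TZ] D. M. Testerman, A. E. Zalesski, *Irreducible representations of simple algebraic groups in which a unipotent element is represented by a matrix with a single non-trivial Jordan block*, J. Group Theory 21 (2018). Numbering follows arXiv:1701.00125.
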